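\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{keylem}{Key Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\def\vph{\varphi}
\def\eps{\varepsilon}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}

\title{Kempe Equivalent List Colorings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two list colorings of a graph are Kempe equivalent if they are joined by a
sequence of Kempe swaps that respects the lists throughout. Feghali conjectured
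that both of Thomassen's choosability theorems have Kempe versions: all list
colorings of a planar graph are equivalent when the lists have size 5, and also
when the lists have size 3 and the girth is at least 5. We prove both
conjectures when adjacent lists share at most two colors. For the second
conjecture, this requires only that adjacent lists be different. For the first,
we show that 5 cannot be lowered to 4, even for such lists. For arbitrary lists
the conjectures remain open, but we prove that in an $n$-vertex graph every
Kempe class has at least $5^{n/4}$ and $3^{n/6}$ colorings, respectively.

Our main tool is a counting criterion for Kempe equivalence that applies to all
graphs. To prove it, we place the colorings on a projective algebraic set, show
that this set is connected, and convert its connectedness into Kempe swaps.
\end{abstract}

\section{Introduction}

Given a proper coloring of a graph and two colors $\alpha$ and $\beta$, pick a
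component of the subgraph formed by the vertices with these colors. Exchanging
$\alpha$ and $\beta$ on that component is an \emph{$\alpha,\beta$-Kempe swap}.
A coloring theorem says that some set of colorings is nonempty. Its
reconfiguration version says that this set is also connected under Kempe swaps,
which is the first thing we need if we hope to sample colorings by random swaps.

Meyniel~\cite{meyniel} proved such a version of the 5 Color Theorem, and Las
Vergnas and Meyniel~\cite{LVM} extended it to graphs with no $K_5$-minor. The
version for Brooks' Theorem is due to Feghali, Johnson, and Paulusma~\cite{FJP}
and to Bonamy, Bousquet, Feghali, and Johnson~\cite{BBFJ}. Cranston and
Mahmoud~\cite{CM} carried that result over to list coloring. Their work was
continued by Chakraborty, Feghali, and Mahmoud~\cite{CFM} and by
Wang~\cite{wang}. In the main theorems of these last three papers, each vertex
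has at least as many colors as neighbors. Here we study graphs in which many
vertices have fewer.

A \emph{list-assignment} $L$ gives a finite set $L(v)$ of colors to each vertex
$v$; it is a \emph{$k$-assignment} if all of these sets have size $k$. An
\emph{$L$-coloring} is a proper coloring in which each vertex gets a color from
its list. Two $L$-colorings are \emph{$L$-equivalent} if some sequence of Kempe
swaps leads from one to the other and passes only through $L$-colorings. The
equivalence classes are \emph{Kempe classes}. As in~\cite{CM}, a graph is
\emph{$L$-swappable} if it has exactly one Kempe class. (In particular, the
graph with no vertices is $L$-swappable.)

Thomassen proved that planar graphs are 5-choosable~\cite{T5} and that planar
graphs of girth at least 5 are 3-choosable~\cite{T3}.
Feghali~\cite[Conjectures 1 and 3]{feghali} proposed strengthening both
results.

\begin{conj}[Feghali]
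Let $G$ be a planar graph with a list-assignment $L$. If every list has size at
least $5$, or if $G$ has girth at least $5$ and every list has size at least
$3$, then $G$ is $L$-swappable.
\end{conj}

Meyniel's theorem is the case of the first statement in which all lists are
the same. Proofs for that case identify vertices, and this works poorly when the
lists differ. We handle lists that differ across every edge. The \emph{overlap}
of an edge $uv$ is $|L(u)\cap L(v)|$. List coloring with bounded overlap is
known as \emph{choosability with separation}, and was introduced by
Kratochv\'{\i}l, Tuza, and Voigt~\cite{KTV}.

We begin with a standard observation, which lets us recognize equivalent
colorings without finding any components. Two maps from $V(G)$ to the set of
colors are \emph{$\alpha,\beta$-related} if, at each vertex where they differ,
one takes the value $\alpha$ and the other takes the value $\beta$.

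\begin{lem}
\label{related-lem}
If two $L$-colorings are $\alpha,\beta$-related, then they are $L$-equivalent.
\end{lem}
\begin{proof}
The two colorings use $\{\alpha,\beta\}$ on the same set of vertices. On each
component of the subgraph induced by this set, they agree everywhere or differ
everywhere. We swap the components of the second kind, one at a time. At every
step, each vertex has its color from one of the two given $L$-colorings.
\end{proof}

Our results on Feghali's conjectures are as follows.

\begin{mainthm}
Fix $(k,g)\in\{(5,3),(3,5)\}$. Let $G$ be an $n$-vertex planar graph with girth
at least $g$, and let $L$ be a $k$-assignment for $G$.
\begin{enumerate}
\item[(a)] If each edge has overlap at most $2$, then $G$ is $L$-swappable. More
generally, it suffices that the edges have average overlap at most $2$ in each
induced subgraph with minimum degree at least $k$.
\item[(b)] If no odd cycle has a color common to all of its lists, then $G$ is
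$L$-swappable.
\item[(c)] With no assumption on overlaps, each Kempe class has at least
$5^{n/4}$ colorings when $k=5$, and at least $3^{n/6}$ colorings when $k=3$.
\end{enumerate}
\end{mainthm}

We do not settle either conjecture in full. However, by (a), a 3-assignment
that violates the second must give identical lists to two adjacent vertices.
The bounds in (c) were known for the total number of
$L$-colorings~\cite{BGGSZ}; what is new is that each Kempe class attains them
alone. Our proofs do not use Thomassen's theorems. Parts (a) and (b) come from
a criterion that holds for every graph, and to state it we need a definition.

\begin{defn}
A \emph{signing} $\sigma$ chooses $\sigma(v,\gamma)\in\{1,-1\}$ for each vertex
$v$ and each $\gamma\in L(v)$. For each edge $uv$, it partitions
$L(u)\cap L(v)$ into \emph{groups}. The colors $\gamma$ with
$\sigma(u,\gamma)\ne\sigma(v,\gamma)$, if there are any, form one group, and
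each remaining color is a group by itself. The \emph{cost} of an edge is its
number of groups, and $\cost(S)$ is the total cost of the edges of $G[S]$.

An edge is \emph{live} if its overlap is positive. For disjoint vertex sets $S$
and $S'$, let $e(S,S')$ count the live edges between them. A nonempty set
$S\subseteq V(G)$ is \emph{light} if, for some signing,
\[
\cost(S)+e(S,V(G)\setminus S)<\sum_{v\in S}(|L(v)|-1).
\]
\end{defn}

\begin{keylem}
Let $G$ be a graph with a list-assignment $L$, and let $S$ be a light set that
is minimal under inclusion. If $G-S$ is $L$-swappable, then so is $G$.
\end{keylem}

So to prove (a) and (b) we only need to find light sets, which may be
arbitrarily large. For (a), we split the vertices into two sides and sign the
sides oppositely. An edge across the cut costs at most 1, and any other edge
costs at most 2. We can arrange that at most a fraction $1/g$ of the edges lie
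within a side. By Euler's formula, this is just enough for both pairs $(k,g)$.

The next example shows that the list size in (a) is best possible when $k=5$.

\begin{example}
\label{ico-ex}
The vertices of the icosahedron are the cyclic shifts of $(0,\pm1,\pm\rho)$,
where $\rho$ is the golden ratio, and vertices are adjacent when they are at
distance 2. Match each vertex $v$ to the vertex formed by negating its
coordinate $\pm1$, and call this matching edge $m(v)$. The \emph{type} of a
matching edge is the position of the zero coordinate of its ends, taken modulo
3. The ends of the edge $\{(0,\pm1,\rho)\}$ have the two common neighbors
$(\pm\rho,0,1)$, which are nonadjacent. By symmetry, each vertex $v$ forms a
triangle with exactly one matching edge $m'(v)$, and the type of $m'(v)$ is one
less than that of $m(v)$. Further, $m'$ differs on the two ends of each matching
edge.

Give the six matching edges $f$ disjoint pairs of colors $P_f$, and let
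$L(v):=P_{m(v)}\cup P_{m'(v)}$. These twelve lists are distinct, so $L$ is a
4-assignment with all overlaps at most 2. Let $\KK$ be the nonempty set of
$L$-colorings in which each $v$ is colored from $P_{m(v)}$. A swap that leaves
$\KK$ must change some $v$ from $\alpha\in P_{m(v)}$ to $\beta\in P_{m'(v)}$.
One end $u$ of $m'(v)$ is colored $\beta$, so $u$ must change to $\alpha$. But
comparing types shows that $\alpha\notin L(u)$. Thus no swap leaves $\KK$.
Coloring each $v$ from $P_{m'(v)}$ gives an $L$-coloring outside $\KK$, so the
icosahedron is not $L$-swappable.
\end{example}

It is natural to ask why we do not imitate the induction in~\cite{T5}, where
outer vertices have lists of size 3 and two of them are precolored. The reason
is that the Kempe version of that statement is false, even with only one
precolored vertex. To see this, we use the ``Gallai tree plus edge''
construction from~\cite{CM}.

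\begin{example}
Take a wheel with center $u$ and rim $v_0v_1v_2v_3v_4$. Let
$L(u):=\{0,1,2,3,4\}$, and give $v_0,\ldots,v_4$ the lists $\{0\}$,
$\{0,1,2\}$, $\{1,2,5\}$, $\{3,4,5\}$, and $\{0,3,4\}$. If neither $v_2$ nor
$v_3$ uses 5, then no color is left for $u$. So exactly one of them uses 5, and
both options occur. A swap that moves 5 from $v_2$ to $v_3$ needs a second color
in $L(v_2)\cap L(v_3)$, and there is none.
\end{example}

Our approach draws on several earlier ideas. When all overlaps are at most 1,
every swap that respects the lists recolors a single vertex, and the problem
falls under Wdowinski's topological Hall theorem for
reconfiguration~\cite{wdowinski}. Our edge count is similar to that in the
Alon--Tarsi Theorem~\cite{AT}, and our equations are a variation on coloring by
orthogonal vectors from prescribed subspaces~\cite{HPSWM}. Studying a variety
through the fixed points and invariant curves of a torus is classical;
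see~\cite{GKM}. Ohsugi and Tsuchiya~\cite{OT} gave a different algebraic
treatment of Kempe equivalence, using binomial ideals.

Our method breaks down when many edges within a side have large overlap. The
first cases that we cannot handle are the following.

\begin{prob}
Prove the first conjecture for overlap at most 3. Prove the second for
3-assignments in which the edges with identical lists form a forest.
\end{prob}

Section~\ref{swap-sec} contains the proof of the Key Lemma.
Section~\ref{size-sec} bounds the size of a Kempe class in an arbitrary graph.
In Section~\ref{main-sec} we deduce the Main Theorem.

\section{Swappability Lemmas}
\label{swap-sec}

We work over $\C$, with the Zariski topology. Our first lemma is a
connectedness theorem of a well-known kind; compare Fulton and
Hansen~\cite{FH} and Debarre~\cite{debarre}. We derive the form that we need
from standard facts, for which we refer to~\cite{hartshorne}.

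\begin{lem}
\label{conn-lem}
Let $X:=\prod_{v\in V}\PP^{n_v}$, and let $f_1,\ldots,f_m$ be multihomogeneous
forms on $X$. For $I\subseteq[m]$, let $V(I)$ be the set of $v\in V$ such that
some $f_i$, with $i\in I$, has positive degree in the coordinates of the factor
$v$. If $|I|<\sum_{v\in V(I)}n_v$ for every nonempty $I$, then the common zero
set of $f_1,\ldots,f_m$ is nonempty and connected.
\end{lem}
\begin{proof}
Let $d_i$ be the multidegree of $f_i$, and let $d_I:=\sum_{i\in I}d_i$. Let $F$
be the vector space of all $m$-tuples of forms with multidegrees
$d_1,\ldots,d_m$, and let $\mathcal{Z}:=\{(f,x)\in F\times X: f(x)=0\}$. Each
$x\in X$ imposes $m$ independent linear conditions on $f$. So $\mathcal{Z}$ is
a vector bundle over $X$, and is irreducible of dimension $\dim F+\dim X-m$.
Hence, for all $f$ in a dense open subset of $F$, the zero scheme $Z_f$ is empty
or has pure codimension $m$ in $X$.

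Fix such an $f$. Since $X$ is smooth, the Koszul complex
\[
0\to K_m\to\cdots\to K_1\to K_0=\OO_X,
\qquad K_p:=\bigoplus_{|I|=p}\OO_X(-d_I),
\]
is a resolution of $\OO_{Z_f}$. Recall that $H^q(\PP^n,\OO(-d))=0$ when $d>0$
and $q<n$. By the K\"unneth formula, $H^q(X,\OO_X(-d_I))=0$ when
$q<\sum_{v\in V(I)}n_v$. So our hypothesis gives $H^q(X,K_p)=0$ whenever
$p\ge1$ and $q\le p$.

Let $J_p$ be the image of $K_p$ in $K_{p-1}$, and let $J_{m+1}:=0$. For each
$p\in[m]$ the sequence $0\to J_{p+1}\to K_p\to J_p\to0$ is exact. By descending
induction on $p$, we get $H^q(X,J_p)=0$ for all $q\le p$. In particular, the
ideal sheaf $J_1$ of $Z_f$ has $H^0(X,J_1)=H^1(X,J_1)=0$. Thus
$H^0(Z_f,\OO_{Z_f})=H^0(X,\OO_X)=\C$, so $Z_f$ is nonempty and connected.

Now we pass to all $f\in F$. The projection $\mathcal{Z}\to F$ is projective and
has dense image, so it is surjective. Let $\mathcal{Z}\to F'\to F$ be its Stein
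factorization; here the first map has connected fibers, the second is finite,
and $F'$ is an irreducible variety. By the previous paragraph, $F'\to F$ is
generically one-to-one, so it is birational. Since $F$ is normal, this finite
birational map is an isomorphism. Hence every fiber of $\mathcal{Z}\to F$ is
nonempty and connected.
\end{proof}

Now fix a graph $G$, a list-assignment $L$ with nonempty lists, and a signing
$\sigma$. Each vertex $v$ gets a projective space $\PP^{|L(v)|-1}$, with
coordinates $x_{v,\gamma}$ for $\gamma\in L(v)$. In the product of these spaces,
let $Z(G,L,\sigma)$ be the set of solutions of
\begin{equation}
\label{group-eq}
\sum_{\gamma\in\Gamma}x_{u,\gamma}\,x_{v,\gamma}=0
\qquad\text{for each edge $uv$ and each group $\Gamma$ of $uv$.}
\end{equation}
For a point $z$, let $\supp_v(z):=\{\gamma: z_{v,\gamma}\ne0\}$. A sum with
exactly one nonzero term is nonzero. So each $z\in Z(G,L,\sigma)$ satisfies
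\begin{equation}
\label{supp-eq}
|\supp_u(z)\cap\supp_v(z)|\ne1\qquad\text{for each edge $uv$.}
\end{equation}
Thus the points of $Z(G,L,\sigma)$ with all supports of size 1 correspond
exactly to the $L$-colorings of $G$, and we identify the two.

Choose a nonzero complex number $t_\gamma$ for each color $\gamma$, and multiply
each $x_{v,\gamma}$ by $t_\gamma^{\sigma(v,\gamma)}$. The left side
of~\eqref{group-eq} is unchanged when $\Gamma$ is the group with opposite signs,
and otherwise it is a single monomial. So this torus action preserves
$Z(G,L,\sigma)$. Given a point $z$ and an integer $\tau_\gamma$ for each color,
let $t_\gamma:=\eps^{\tau_\gamma}$, and let $z^\tau$ be the limit of the image
of $z$ as $\eps\to0$. Explicitly, $z^\tau$ keeps those coordinates
$z_{v,\gamma}$ for which $\gamma$ minimizes $\sigma(v,\gamma)\tau_\gamma$ over
$\supp_v(z)$, and sets the others to 0.

\begin{lem}
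\label{torus-lem}
If $Z(G,L,\sigma)$ is nonempty and connected, then $G$ is $L$-swappable.
\end{lem}
\begin{proof}
Let $Z:=Z(G,L,\sigma)$. Fix a vector $\tau^*$, indexed by the colors, whose
entries are distinct positive integers. For each $z\in Z$, the limit
$z^{\tau^*}$ has all supports of size 1, so it is an $L$-coloring. The torus is
connected, so it preserves each irreducible component of $Z$. Hence
$z^{\tau^*}$ lies in every irreducible component that contains $z$. This shows
that $G$ has an $L$-coloring, and that any two irreducible components that meet
share an $L$-coloring. Since $Z$ is connected, it suffices to prove that the
$L$-colorings in a single irreducible component $Y$ are pairwise $L$-equivalent.

Let $L_Y(v)$ be the set of colors $\gamma$ such that $x_{v,\gamma}$ does not
vanish identically on $Y$. Let $\vph_Y(v)$ be the color in $L_Y(v)$ that
minimizes $\sigma(v,\gamma)\tau^*_\gamma$. Fix an $L$-coloring $\vph\in Y$. We
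show that $\vph$ is $L$-equivalent to $\vph_Y$. This is trivial if $Y=\{\vph\}$,
so assume otherwise.

Since $Y$ is irreducible, it has a point $y$ with $\supp_v(y)=L_Y(v)$ for all
$v$. Any two points of an irreducible variety lie on an irreducible curve in it.
Take such a curve through $\vph$ and $y$, and let $\eps$ be a local parameter on
its normalization at a point over $\vph$. Scaling so that $x_{v,\vph(v)}=1$, we
get power series $x_{v,\gamma}(\eps)$ that satisfy~\eqref{group-eq}, and that
are nonzero precisely when $\gamma\in L_Y(v)$. For $\gamma\in L_Y(v)$, let
$p(v,\gamma)$ be the order of $x_{v,\gamma}(\eps)$ at $\eps=0$. Note that
$p(v,\vph(v))=0$ and that $p(v,\gamma)>0$ when $\gamma\ne\vph(v)$.

For each real vector $\tau$, indexed by the colors, let
\[
q_\tau(v,\gamma):=p(v,\gamma)+\sigma(v,\gamma)\tau_\gamma .
\]
Consider the finitely many hyperplanes $q_\tau(v,\alpha)=q_\tau(v,\beta)$, where
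$v\in V(G)$ and $\alpha,\beta$ are distinct colors in $L_Y(v)$. When $\tau$ lies
on none of them, let $\vph_\tau(v)$ be the unique color in $L_Y(v)$ that
minimizes $q_\tau(v,\gamma)$. The map $\vph_\tau$ depends only on the region of
this hyperplane arrangement that contains $\tau$.

We first check that $\vph_\tau$ is proper. Suppose that
$\vph_\tau(u)=\vph_\tau(v)=\alpha$ for some edge $uv$, and let $\Gamma$ be the
group of $uv$ containing $\alpha$. Since $x_{u,\alpha}(\eps)x_{v,\alpha}(\eps)$
is nonzero, $\Gamma\ne\{\alpha\}$. So every color in $\Gamma$ has opposite signs
at $u$ and $v$. Hence each nonzero term $x_{u,\gamma}(\eps)x_{v,\gamma}(\eps)$
of~\eqref{group-eq} has order
\[
p(u,\gamma)+p(v,\gamma)=q_\tau(u,\gamma)+q_\tau(v,\gamma).
\]
This order is minimized only by $\gamma=\alpha$. So the sum
in~\eqref{group-eq} is nonzero, a contradiction.

Next, consider two regions that share a wall. The hyperplane containing this
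wall has an equation of the form $\tau_\alpha\pm\tau_\beta=c$, so it determines
the pair $\{\alpha,\beta\}$. Choose a point $\tau$ of the wall that lies on no
other hyperplane. For each $v$, the set of colors minimizing $q_\tau(v,\gamma)$
either has size 1 or equals $\{\alpha,\beta\}$. By continuity, the colorings of
both regions give $v$ a color from this set. So they are
$\alpha,\beta$-related, and by Lemma~\ref{related-lem} they are $L$-equivalent.

We can pass between any two regions by crossing walls, so all of the colorings
$\vph_\tau$ are $L$-equivalent. Finally, $\vph_\tau=\vph$ when $\tau$ is close to
0, and $\vph_\tau=\vph_Y$ when $\tau$ is a large multiple of $\tau^*$.
\end{proof}

\begin{cor}
\label{count-cor}
If some signing satisfies $\cost(R)<\sum_{v\in R}(|L(v)|-1)$ for every nonempty
$R\subseteq V(G)$, then $G$ is $L$-swappable.
\end{cor}
\begin{proof}
Taking $|R|=1$ shows that the lists are nonempty. Each set $I$ of the
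equations~\eqref{group-eq} has $|I|\le\cost(V(I))$. So we are done by
Lemmas~\ref{conn-lem} and~\ref{torus-lem}.
\end{proof}

To prove the Key Lemma, we must also lift each swap in $G-S$ to $G$. As
in~\cite{CM}, we do this by first coloring $S$ so that it does not obstruct the
swap. To find that coloring, we use Lemma~\ref{conn-lem} a second time.

\begin{lem}
\label{lift-lem}
Fix a graph $G$, a list-assignment $L$, and a nonempty set $S\subseteq V(G)$.
Let $U:=V(G)\setminus S$. Suppose that some signing satisfies
\begin{equation}
\label{her-eq}
\cost(R)+e(R,U)<\sum_{v\in R}(|L(v)|-1)
\qquad\text{for every nonempty $R\subseteq S$.}
\end{equation}
\begin{enumerate}
\item[(1)] Each $L$-coloring of $G[U]$ extends to $G$, and all of its extensions
are $L$-equivalent.
\item[(2)] Any two $\alpha,\beta$-related $L$-colorings of $G[U]$ have
$\alpha,\beta$-related extensions to $G$.
\end{enumerate}
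\end{lem}
\begin{proof}
Let $\sigma$ be the given signing, and let $r(v):=e(\{v\},U)$ for each $v\in S$.
When we shrink lists, we keep the signs of the remaining colors. This never
increases the cost of an edge.

For (1), fix an $L$-coloring $\vph$ of $G[U]$. For each $v\in S$, form $M(v)$
from $L(v)$ by deleting the colors that $\vph$ uses on $N(v)\cap U$. Each
deleted color comes from a live edge, so $|M(v)|\ge|L(v)|-r(v)$.
By~\eqref{her-eq} and Corollary~\ref{count-cor}, $G[S]$ is $M$-swappable. The
extensions of $\vph$ correspond to the $M$-colorings of $G[S]$, and two
$M$-colorings that differ by a swap give related extensions. So (1) follows from
Lemma~\ref{related-lem}.

For (2), let $\vph$ and $\vph'$ be $\alpha,\beta$-related $L$-colorings of
$G[U]$, and let $W$ be the set where they differ. Each vertex of $W$ has both
$\alpha$ and $\beta$ in its list. Call $v\in S$ \emph{exposed} if it has a
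neighbor in $W$. Call an exposed vertex $v$ \emph{linked} if
$\alpha,\beta\in L(v)$ and $\vph$ uses $\{\alpha,\beta\}$ on exactly one vertex
of $N(v)\cap U$. For each $v\in S$, let
\[
M(v):=
\begin{cases}
L(v)\setminus\vph(N(v)\cap U) & \text{if $v$ is not exposed,}\\
\bigl(L(v)\setminus\vph(N(v)\cap U)\bigr)\cup\{\alpha,\beta\}
 & \text{if $v$ is linked,}\\
\bigl(L(v)\setminus\vph(N(v)\cap U)\bigr)\setminus\{\alpha,\beta\}
 & \text{otherwise.}
\end{cases}
\]
Let $\delta(v):=1$ if $v$ is linked, and let $\delta(v):=0$ otherwise. We claim
that
\begin{equation}
\label{loss-eq}
|L(v)|-|M(v)|+\delta(v)\le r(v).
\end{equation}
If $v$ is not exposed, then this holds as in (1). So assume that $v$ is exposed.
Each deleted color outside $\{\alpha,\beta\}$ comes from a live edge to a vertex
with that color. If $L(v)$ contains exactly one of $\alpha$ and $\beta$, then an
edge from $v$ to $W$ is live, and it accounts for that color. If $L(v)$ contains
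both, then every edge from $v$ to a vertex colored $\alpha$ or $\beta$ is live.
There is one such edge when $v$ is linked, and there are at least two otherwise.
This proves~\eqref{loss-eq}. By~\eqref{her-eq} with $R=\{v\}$, each $M(v)$ is
nonempty.

Give the linked vertices $v$ distinct real numbers $\lambda_v>1$. To the
equations defining $Z(G[S],M,\sigma)$, add
\begin{equation}
\label{link-eq}
x_{v,\alpha}=\lambda_v\,x_{v,\beta}\qquad\text{for each linked $v$.}
\end{equation}
Let $I$ be a nonempty set of equations of this larger system, and let $R:=V(I)$.
By~\eqref{her-eq} and~\eqref{loss-eq},
\[
|I|\le\cost(R)+\sum_{v\in R}\delta(v)
<\sum_{v\in R}\bigl(|L(v)|-1-r(v)+\delta(v)\bigr)
\le\sum_{v\in R}(|M(v)|-1).
\]
So the system has a solution $y$, by Lemma~\ref{conn-lem}. Let
$\tau_\alpha:=\tau_\beta:=0$, let the other entries of $\tau$ be distinct
positive integers, and let $z:=y^\tau$. Since $\tau_\alpha=\tau_\beta=0$, the
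point $z$ still satisfies~\eqref{link-eq}, as well as~\eqref{group-eq}. Each
support of $z$ either has size 1 or equals $\{\alpha,\beta\}$. Let $T$ be the
set of vertices whose support is $\{\alpha,\beta\}$.

Give each $v\in S\setminus T$ the color in its support. By~\eqref{supp-eq}, this
is a proper coloring of $G[S\setminus T]$, and it avoids $\alpha$ and $\beta$ on
all neighbors of $T$. It also avoids $\alpha$ and $\beta$ on all exposed
vertices. For linked vertices this follows from~\eqref{link-eq}, and for the
others it follows from the definition of $M$. Hence this coloring of
$S\setminus T$ conflicts with neither $\vph$ nor $\vph'$.

It remains to color $T$. For each $v\in T$, let
$\theta_v:=z_{v,\alpha}/z_{v,\beta}$. Fix an edge $uv$ of $G[T]$. The colors
$\alpha$ and $\beta$ lie in the same group of $uv$, since otherwise some sum
in~\eqref{group-eq} has exactly one nonzero term. Thus
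$\sigma(u,\alpha)\ne\sigma(v,\alpha)$ and $\theta_u\theta_v=-1$. The first fact
shows that $G[T]$ is bipartite. The second shows that
$\max\{|\theta_v|,1/|\theta_v|\}$ is constant on each component of $G[T]$. At a
linked vertex $v$ this constant equals $\lambda_v$, so each component contains
at most one linked vertex.

A vertex $v\in T$ that is not linked has $\alpha,\beta\in M(v)$, so it has no
neighbor in $U$ colored $\alpha$ or $\beta$. A linked vertex has exactly one
such neighbor, and that neighbor lies in $W$. So we can properly color each
component of $G[T]$ with $\alpha$ and $\beta$ in a way that extends $\vph$.
Exchanging $\alpha$ and $\beta$ on $T\cup W$ now gives an $L$-coloring that
extends $\vph'$.
\end{proof}

\begin{proof}[Proof of the Key Lemma.]
Let $U:=V(G)\setminus S$, and fix a signing that shows $S$ is light. We first
verify~\eqref{her-eq}. It holds for $R=S$, so assume that $R':=S\setminus R$ is
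nonempty. By the minimality of $S$, the set $R'$ is not light, so
\[
\cost(R')+e(R',R)+e(R',U)\ge\sum_{v\in R'}(|L(v)|-1).
\]
Each live edge costs at least 1, so $\cost(S)\ge\cost(R)+\cost(R')+e(R,R')$.
Subtracting the displayed inequality from the one that says $S$ is light
gives~\eqref{her-eq}.

Now we apply Lemma~\ref{lift-lem}. By (1), the extensions of each $L$-coloring
of $G-S$ form a nonempty subset of a single Kempe class of $G$. By (2) and
Lemma~\ref{related-lem}, this class is the same for any two $L$-colorings of
$G-S$ that differ by a swap. Since $G-S$ has exactly one Kempe class, so does
$G$.
\end{proof}

For a first application, recall that the theorem of Cranston and
Mahmoud~\cite{CM} uses lists of size $\Delta$. When overlaps are at most 2, the
next corollary shows that lists of any size larger than $3\Delta/4+1$ suffice.

\begin{cor}
\label{mad-cor}
Fix $s\ge1$, and let $L$ be a $k$-assignment for a graph $G$ with all overlaps at
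most $s$. If every subgraph of $G$ has average degree less than $4(k-1)/(s+1)$,
then $G$ is $L$-swappable.
\end{cor}
\begin{proof}
We use induction on $|V(G)|$. Choose a cut that contains at least half of the
edges. Give all colors the sign $1$ on one side and the sign $-1$ on the other.
Now $\cost(V(G))\le(s+1)|E(G)|/2<(k-1)|V(G)|$. So $V(G)$ is light, and it
contains a minimal light set $S$. By induction $G-S$ is $L$-swappable, so we are
done by the Key Lemma.
\end{proof}

\section{Large Kempe Classes}
\label{size-sec}

In this section the overlaps are arbitrary. We show that each Kempe class
carries nonzero weights that annihilate all polynomials of low degree. The next
lemma, which is a dual form of a bound of Alon and F\"uredi~\cite{AF}, then
forces the class to be large.

\begin{lem}
\label{support-lem}
Fix integers $k\ge2$ and $D$, and let $A_1,\ldots,A_n$ be $k$-element subsets of
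a field. Let $\mu$ be a nonzero function from $A_1\times\cdots\times A_n$ to this
field. If $\sum_x\mu(x)h(x)=0$ for every polynomial $h$ of degree less than $D$,
then $\mu$ is nonzero on at least $k^{D/(k-1)}$ points.
\end{lem}
\begin{proof}
We use induction on $n$. If $n=0$, then $D\le0$ and the claim holds. Otherwise,
for each $a\in A_n$ let $\mu_a$ be the restriction of $\mu$ to $x_n=a$. Let $B$
be the set of $a$ with $\mu_a\ne0$, and let $j:=|B|$. Fix $a\in B$. Multiplying
by $\prod_{b\in B\setminus\{a\}}(x_n-b)$ shows that $\mu_a$ annihilates all
polynomials in $x_1,\ldots,x_{n-1}$ of degree less than $D-j+1$. By induction,
$\mu$ is nonzero on at least $j\,k^{(D-j+1)/(k-1)}$ points. Since $1\le j\le k$,
convexity gives $j\ge k^{(j-1)/(k-1)}$, and we are done.
\end{proof}

The weights below are those in the coefficient formula for the Combinatorial
Nullstellensatz~\cite{schauz}. The way their poles cancel is familiar from
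equivariant localization~\cite{AB}. Our point is that the poles already cancel
within each Kempe class.

\begin{thm}
\label{size-thm}
Let $G$ be a graph with $n$ vertices and $m$ edges, and let $L$ be a
$k$-assignment with $k\ge2$. Each Kempe class contains at least $k^{\,n-m/(k-1)}$
colorings.
\end{thm}
\begin{proof}
Let $D:=(k-1)n-m$, and fix a Kempe class $\KK$. Take an indeterminate $t_\gamma$
for each color $\gamma$, and work in the field that these generate over
$\mathbb{Q}$. We view each map $\vph$ with $\vph(v)\in L(v)$ for all $v$, proper
or not, as the point with coordinates $x_v=t_{\vph(v)}$. Orient $G$ arbitrarily,
and let
\[
P(x):=\prod_{uv\in E(G)}(x_u-x_v)
\qquad\text{and}\qquad
Q(\vph):=\prod_{v\in V(G)}\ \prod_{\gamma\in L(v)\setminus\{\vph(v)\}}
(t_{\vph(v)}-t_\gamma).
\]
Note that $P(\vph)\ne0$ precisely when $\vph$ is proper. Fix a monomial $h$ of
degree less than $D$, and let
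\[
\Sigma:=\sum_{\vph\in\KK}\frac{P(\vph)h(\vph)}{Q(\vph)}.
\]
By Lemma~\ref{support-lem}, it suffices to prove that $\Sigma=0$. Each term is
homogeneous of degree $m+\deg h-(k-1)n$, which is negative. So it suffices to
prove that $\Sigma$ is a polynomial. For this, we fix distinct colors $\alpha$
and $\beta$, and show that $\Sigma$ can be written with no factor
$t_\alpha-t_\beta$ in its denominator.

Being $\alpha,\beta$-related is an equivalence relation on the maps $\vph$; call
its classes \emph{boxes}. In a box, the vertices of some set $W$ range freely
over $\{\alpha,\beta\}$. Every other vertex has a fixed color, and it contributes
no factor $\pm(t_\alpha-t_\beta)$ to $Q$. By Lemma~\ref{related-lem}, if a box
meets $\KK$, then all of its proper maps lie in $\KK$. Its improper maps have
$P=0$. Hence $\Sigma$ is the sum of $Ph/Q$ over a union of boxes, and we can
consider each box separately.

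Let $\mathcal{R}$ be the ring of rational functions that can be written with a
denominator whose factors all have the form $x_v-t_\gamma$, with
$\gamma\notin\{\alpha,\beta\}$, or $t_\gamma-t_{\gamma'}$, with
$\{\gamma,\gamma'\}\ne\{\alpha,\beta\}$. On a fixed box, we have
\[
\frac{P(\vph)h(\vph)}{Q(\vph)}
=\frac{(-1)^{|\{v\in W:\ \vph(v)=\beta\}|}}{(t_\alpha-t_\beta)^{|W|}}\,
\Phi(\vph),
\]
for some $\Phi\in\mathcal{R}$ whose only $x$-variables are those indexed by $W$.
So we get the sum over the box by applying to $\Phi$, for each $v\in W$, the
operator
\[
\Phi\mapsto\frac{\Phi|_{x_v=t_\alpha}-\Phi|_{x_v=t_\beta}}{t_\alpha-t_\beta}.
\]
This operator maps $\mathcal{R}$ to itself. Indeed, both substitutions give
elements of $\mathcal{R}$, and the numerator of their difference vanishes when
$t_\alpha=t_\beta$. Thus the sum over each box lies in $\mathcal{R}$, as desired.
\end{proof}

\section{Proof of Main Theorem}
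\label{main-sec}

We need two known results. The first is the list version of a lemma of Las
Vergnas and Meyniel. It is stated in~\cite{CM} for connected graphs, but a graph
is $L$-swappable precisely when each of its components is.

\begin{thmA}[{\cite[Lemma 1]{CM}}]
If $|L(v)|>d(v)$ and $G-v$ is $L$-swappable, then $G$ is $L$-swappable.
\end{thmA}

For the second, let $T$ be a vertex set of even size in a connected multigraph.
A \emph{$T$-join} is a set of edges that has odd degree exactly at the vertices
of $T$. A \emph{$T$-cut} is the set of edges leaving a vertex set $X$ with
$|X\cap T|$ odd.

\begin{thmB}[Edmonds and Johnson~\cite{EJ}]
For all nonnegative edge weights $w$, the least weight of a $T$-join equals the
minimum of $\sum_f w(f)y(f)$ over all nonnegative edge vectors $y$ whose sum on
each $T$-cut is at least $1$.
\end{thmB}

The following consequence of Theorem~B is well known.

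\begin{lem}
\label{cut-lem}
Let $G$ be a planar graph with girth at least $g$, and let $w$ give nonnegative
weights to its edges. There exists $J\subseteq E(G)$ such that $G-J$ is bipartite
and $w(J)\le w(E(G))/g$.
\end{lem}
\begin{proof}
We may assume that $G$ is connected. Let $G^*$ be a plane dual of $G$, with its
edges identified with those of $G$, and let $T$ be the set of vertices of odd
degree in $G^*$. Each $T$-cut has an odd number of edges, and forms a subgraph of
$G$ with all degrees even. So it contains a cycle of $G$, and has at least $g$
edges. Taking $y(f):=1/g$ in Theorem~B, we get a $T$-join $J$ with
$w(J)\le w(E(G))/g$.

The edges of a cycle $C$ of $G$ are the edges leaving some vertex set $X$ of
$G^*$. Counting degrees gives $|E(C)|\equiv|X\cap T|\equiv|E(C)\cap J|\pmod 2$.
So every cycle that avoids $J$ is even.
\end{proof}

\begin{proof}[Proof of the Main Theorem.]
Assume that $n\ge1$, and let $m:=|E(G)|$. By Euler's formula, $m<3n$ when $g=3$,
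and $m<5n/3$ when $g=5$. So (c) follows from Theorem~\ref{size-thm}. For both
pairs $(k,g)$, these bounds also give
\begin{equation}
\label{euler-eq}
\Bigl(1+\frac1g\Bigr)m<(k-1)n.
\end{equation}

We prove (a) and (b) by induction on $n$; their hypotheses pass to induced
subgraphs. By Theorem~A, we may assume that $G$ has minimum degree at least $k$.
It suffices to show that $V(G)$ is light. Indeed, $V(G)$ then contains a minimal
light set $S$, the graph $G-S$ is $L$-swappable by induction, and the Key Lemma
applies.

\textbf{Case 1: The hypothesis of (a) holds.}
Let $s(f)$ be the overlap of an edge $f$. Since $G$ has minimum degree at least
$k$, we have $\sum_f s(f)\le2m$. Apply Lemma~\ref{cut-lem} with
$w(f):=\max\{s(f)-1,0\}$. Give all colors the sign $1$ on one side of a
bipartition of $G-J$, and the sign $-1$ on the other. An edge $f$ outside $J$
costs $\min\{s(f),1\}$. An edge $f$ in $J$ costs at most $s(f)$, which equals
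$\min\{s(f),1\}+w(f)$. Hence
\[
\cost(V(G))
\le\sum_{f\in E(G)}\Bigl(\min\{s(f),1\}+\frac{w(f)}g\Bigr)
\le\sum_{f\in E(G)}\Bigl(1+\frac{s(f)-1}g\Bigr)
\le\Bigl(1+\frac1g\Bigr)m.
\]
By~\eqref{euler-eq}, the set $V(G)$ is light.

\textbf{Case 2: The hypothesis of (b) holds.}
For each color $\gamma$, the vertices whose lists contain $\gamma$ induce a
bipartite graph. Choose the signs $\sigma(v,\gamma)$ according to a bipartition
of this graph. Now each edge costs at most 1, so again $V(G)$ is light
by~\eqref{euler-eq}.
\end{proof}

When $k=5$, all three parts of the Main Theorem extend to graphs with no
$K_5$-minor. These graphs also have $m<3n$, and they are 4-colorable by Wagner's
Theorem and the 4 Color Theorem. There are three ways to split the four color
classes into two pairs, and each edge lies within a pair for exactly one of
them. So Lemma~\ref{cut-lem} holds for these graphs with $g=3$, and the rest of
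the proof is unchanged.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AF}
N.~Alon and Z.~F\"uredi.
Covering the cube by affine hyperplanes.
\emph{European J. Combin.} 14 (1993), 79--83.

\bibitem{AT}
N.~Alon and M.~Tarsi.
Colorings and orientations of graphs.
\emph{Combinatorica} 12 (1992), 125--134.

\bibitem{AB}
M.~F. Atiyah and R.~Bott.
The moment map and equivariant cohomology.
\emph{Topology} 23 (1984), 1--28.

\bibitem{BBFJ}
M.~Bonamy, N.~Bousquet, C.~Feghali, and M.~Johnson.
On a conjecture of Mohar concerning Kempe equivalence of regular graphs.
\emph{J. Combin. Theory Ser. B} 135 (2019), 179--199.

\bibitem{BGGSZ}
B.~Bosek, J.~Grytczuk, G.~Gutowski, O.~Serra, and M.~Zaj\c{a}c.
Graph polynomials and group coloring of graphs.
arXiv:2012.03230.

\bibitem{CFM}
D.~Chakraborty, C.~Feghali, and R.~Mahmoud.
Kempe equivalent list colorings revisited.
arXiv:2211.16728.

\bibitem{CM}
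D.~W. Cranston and R.~Mahmoud.
Kempe equivalent list colorings.
arXiv:2112.07439.

\bibitem{debarre}
O.~Debarre.
Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les
grassmanniennes.
\emph{Amer. J. Math.} 118 (1996), 1347--1367.

\bibitem{EJ}
J.~Edmonds and E.~L. Johnson.
Matching, Euler tours and the Chinese postman.
\emph{Math. Programming} 5 (1973), 88--124.

\bibitem{feghali}
C.~Feghali.
Kempe equivalence of 4-critical planar graphs.
\emph{J. Graph Theory} 103 (2023), 139--147. arXiv:2101.04065.

\bibitem{FJP}
C.~Feghali, M.~Johnson, and D.~Paulusma.
Kempe equivalence of colourings of cubic graphs.
\emph{European J. Combin.} 59 (2017), 1--10.

\bibitem{FH}
W.~Fulton and J.~Hansen.
A connectedness theorem for projective varieties, with applications to
intersections and singularities of mappings.
\emph{Ann. of Math.} 110 (1979), 159--166.

\bibitem{GKM}
M.~Goresky, R.~Kottwitz, and R.~MacPherson.
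Equivariant cohomology, Koszul duality, and the localization theorem.
\emph{Invent. Math.} 131 (1998), 25--83.

\bibitem{hartshorne}
R.~Hartshorne.
\emph{Algebraic Geometry}.
Springer, 1977.

\bibitem{HPSWM}
G.~Haynes, C.~Park, A.~Schaeffer, J.~Webster, and L.~H. Mitchell.
Orthogonal vector coloring.
\emph{Electron. J. Combin.} 17 (2010), R55.

\bibitem{KTV}
J.~Kratochv\'{\i}l, Zs.~Tuza, and M.~Voigt.
Brooks-type theorems for choosability with separation.
\emph{J. Graph Theory} 27 (1998), 43--49.

\bibitem{LVM}
M.~Las Vergnas and H.~Meyniel.
Kempe classes and the Hadwiger conjecture.
\emph{J. Combin. Theory Ser. B} 31 (1981), 95--104.

\bibitem{meyniel}
H.~Meyniel.
Les 5-colorations d'un graphe planaire forment une classe de commutation unique.
\emph{J. Combin. Theory Ser. B} 24 (1978), 251--257.

\bibitem{OT}
H.~Ohsugi and A.~Tsuchiya.
Examining Kempe equivalence via commutative algebra.
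arXiv:2401.06027.

\bibitem{schauz}
U.~Schauz.
Algebraically solvable problems: describing polynomials as equivalent to
explicit solutions.
\emph{Electron. J. Combin.} 15 (2008), R10.

\bibitem{T5}
C.~Thomassen.
Every planar graph is 5-choosable.
\emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{T3}
C.~Thomassen.
3-list-coloring planar graphs of girth 5.
\emph{J. Combin. Theory Ser. B} 64 (1995), 101--107.

\bibitem{wang}
H.~Wang.
Degree-list Kempe equivalence for 3-connected graphs.
arXiv:2610.35701.

\bibitem{wdowinski}
R.~Wdowinski.
Hall's theorem for reconfigurations and higher dimensional topological
connectedness.
arXiv:2511.04863.

\end{thebibliography}
}

\end{document}
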